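\documentclass[letterpaper,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath, amssymb, cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kmin}{k_{\rm min}}
\newcommand{\kmax}{k_{\rm max}}
\newcommand{\xmin}{x_{\rm min}}
\newcommand{\zmin}{z_{\rm min}}
\newcommand{\smin}{\sigma_{\rm min}}
\newcommand{\IOMP}{\hat{I}_{\rm OMP}}
\newcommand{\Abf}{\mathbf{A}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\dbf}{\mathbf{d}}
\newcommand{\gbf}{\mathbf{g}}
\newcommand{\rbf}{\mathbf{r}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\zbf}{\mathbf{z}}

\title{Orthogonal Matching Pursuit: \\ A Checkpoint Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

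\begin{document}

\maketitle

\begin{abstract}
Fletcher and Rangan proved that, at high signal-to-noise ratio (SNR),
orthogonal matching pursuit (OMP) finds the support of a sparse vector in
$\R^n$ from $(1+\delta)2\kmax\log(n-\kmin)$ Gaussian measurements, where
$\kmin$ and $\kmax$ are known bounds on the sparsity. Their proof rests on
maximal inequalities for Brownian motion. We give a short proof that needs
only one least-squares inequality and a union bound. The residual of a
greedy algorithm moves slowly relative to its largest correlation, so the
incorrect columns have to be controlled accurately at only about $\log n$
checkpoint iterations. The argument also removes two hypotheses: the SNR may
grow arbitrarily fast, and the sparsity may remain bounded. Noise-free
measurements are covered as well.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\xbf \in \R^n$ be a vector with $k$ nonzero entries, observed through
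\begin{equation} \label{eq:model}
  \ybf = \Abf\xbf + \wbf,
\end{equation}
where the matrix $\Abf \in \R^{m \times n}$ is known and $\wbf \in \R^m$ is
noise. We wish to find the \emph{support} $I = \{j : x_j \neq 0\}$.
Orthogonal matching pursuit (OMP)~\cite{CBL,PRK} attempts this greedily,
choosing one column of $\Abf$ per iteration.

For Gaussian $\Abf$ and no noise, Tropp and Gilbert~\cite{TG,TGtr} showed that
OMP succeeds with high probability from $(1+\delta)4k\log(n)$ measurements.
Fletcher and Rangan~\cite{FR} lowered the requirement to
\begin{equation} \label{eq:scaling}
  m \geq (1+\delta)2k\log(n-k),
\end{equation}
while also allowing noise and an unknown sparsity level. The constant 2 is
significant because it is the one that Wainwright~\cite{W} found for lasso.

The obstacle to (\ref{eq:scaling}) is a matter of counting. Each of $n-k$
incorrect columns could be chosen in each of $k$ iterations, and a union
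bound over all these events puts $\log(k(n-k))$ in place of $\log(n-k)$.
Fletcher and Rangan saw that the events belonging to one column are strongly
dependent. They removed the extra factor of $k$ by representing the
correlations of that column as samples of a normalized Brownian motion and
estimating its supremum.

This paper proves their theorem without studying any stochastic process. Let
$c$ be the largest correlation of the current residual with a correct column.
A brief least-squares calculation shows that the next $h$ correct selections
move the residual by at most about $\sqrt{h}\,c$. We therefore place
$L \approx \log n$ evenly spaced \emph{checkpoints} among the $k$ iterations,
and write each residual as the residual at the next checkpoint plus an
increment. There are so few checkpoints that a union bound over them keeps the
constant 2. A union bound over the increments has a worse constant, but this
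is harmless because their bound carries a factor $1/\sqrt{L}$.

Sections~\ref{sec:omp} and~\ref{sec:anal} state the algorithm and the
theorem. Section~\ref{sec:compare} relates the argument to earlier ones,
Section~\ref{sec:stop} discusses the threshold, and Section~\ref{sec:concl}
concludes. The complete proof is in Section~\ref{sec:proof}.

\section{Orthogonal Matching Pursuit}
\label{sec:omp}

We write $\abf_j$ for column $j$ of $\Abf$, a prime for the transpose, and
$\|\cdot\|$ for the Euclidean norm. Logarithms are natural.

\begin{algorithm}[Orthogonal Matching Pursuit] \label{algo:omp}
The inputs are $\ybf$, $\Abf$ and a threshold $\mu > 0$.
\begin{enumerate}
\item Start with $\hat{I} = \emptyset$.
\item Let $\rbf$ be the residual of the least-squares fit of $\ybf$ by the
columns $\abf_i$, $i \in \hat{I}$.
\item If $\max_j |\abf_j'\rbf| \leq \sqrt{\mu}\,\|\rbf\|$, halt and output
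$\IOMP = \hat{I}$.
\item Otherwise, add to $\hat{I}$ the index $j$ that maximizes
$|\abf_j'\rbf|$, taking the smallest in case of a tie, and go to step 2.
\end{enumerate}
\end{algorithm}

This is the algorithm of~\cite{FR}. We have cleared the denominator in its
stopping test, so that the test also makes sense when $\rbf = 0$.

\section{Asymptotic Analysis}
\label{sec:anal}

\begin{assumption} \label{as:main}
For each $n$, a deterministic vector $\xbf \in \R^n$ with $k = k(n)$ nonzero
entries is measured as in (\ref{eq:model}), and the following hold.
\begin{itemize}
\item[(a)] There are deterministic sequences $\kmin$ and $\kmax$ with
\[
  1 \leq \kmin \leq k \leq \kmax < n/2 .
\]
\item[(b)] For a fixed $\delta > 0$, the deterministic sequence $m$ obeys
\[
  m \geq (1+\delta)2\kmax\log(n-\kmin).
\]
\item[(c)] The magnitude $\xmin = \min_{j \in I}|x_j|$ satisfies
$k\xmin^2 \to \infty$ as $n \to \infty$.
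\item[(d)] All entries of $\Abf$ and $\wbf$ are independent
$\mathcal{N}(0,1/m)$ random variables.
\end{itemize}
\end{assumption}

These are the hypotheses of~\cite[Theorem 1]{FR} with two omitted. We do not
require $\kmin \to \infty$. Nor do we require
\begin{equation} \label{eq:growth}
  \log(1+\|\xbf\|^2) = o\left((n-k)^\eta\right) \quad \mbox{for all } \eta>0,
\end{equation}
which limits the growth of the signal-to-noise ratio (SNR) $\|\xbf\|^2$. The
following statement therefore contains that theorem.

\begin{theorem} \label{thm:main}
Let Assumption~\ref{as:main} hold, and fix $\epsilon > 0$ with
$(1+\epsilon)^2 \leq 1+\delta$. For any deterministic thresholds
$\mu = \mu(n)$ in the range
\begin{equation} \label{eq:mu}
  \frac{2(1+\epsilon)\log(n-\kmin)}{m} \leq \mu
  \leq \frac{1}{(1+\epsilon)\kmax},
\end{equation}
the output of Algorithm~\ref{algo:omp} satisfies
\[
  \lim_{n \to \infty} \Pr\left(\IOMP \neq I\right) = 0.
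\]
If $\wbf = 0$ instead, the same is true without
Assumption~\ref{as:main}(c).
\end{theorem}

The range (\ref{eq:mu}) is nonempty by Assumption~\ref{as:main}(b). Taking
$\epsilon = \sqrt{1+\delta}-1$, its endpoints depend only on $\kmin$,
$\kmax$, $n$, $m$ and $\delta$.

\section{Comparison to Earlier Proofs}
\label{sec:compare}

The closest work is~\cite{FR}, which contains the only earlier proof we know
that reaches the constant 2 for all sparsity levels. It uses ten lemmas. Five
treat missed detections, through both extreme singular values and a Schur
complement. The other five treat false alarms, through a Brownian
representation, the reflection principle and a geometric partition of
Brownian time. Here one deterministic inequality serves for both kinds of
error, and all of the probability is in one union bound. We quote only the
scalar Gaussian tail bound and the standard estimate for the smallest singular
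value of a Gaussian matrix. The proof in~\cite{FR} quotes facts of both kinds
as well.

Later analyses retain a factor that grows with the number of iterations. The
error bounds of Joseph~\cite{J} apply to more general matrices and signals,
but give the constant 2 only when $k = n^{o(1)}$. Wen, Zhang and Yu~\cite{WZY}
obtain the constant 2 for general $k$-sparse signals when there is no noise
and $k = O(\sqrt{\log n})$.

Several of our ingredients are borrowed. Running the algorithm on the correct
columns alone is the device of~\cite{TG}, and comparing incorrect correlations
with the best correct one goes back to~\cite{T}. Absorbing the noise into the
least-squares coefficients follows~\cite{FR}. Inequality (\ref{eq:move}) below
is a variant of the eigenvalue bound of Das and Kempe on the submodularity
ratio~\cite[Sec.~2.1]{DK}, and its case $s=k$ is essentially the
missed-detection estimate of~\cite{TG,FR}. Splitting a vector into a nearby
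reference point and an increment is one step of classical chaining~\cite{D}.
Our contribution is to apply (\ref{eq:move}) over short runs of iterations,
where it shows that evenly spaced checkpoints suffice.

\section{Threshold Selection and Stopping Conditions}
\label{sec:stop}

The left endpoint of (\ref{eq:mu}) is the threshold used in~\cite{FR}. The
right endpoint is also admissible, and depends only on $\kmax$ and $\delta$.

The proof in~\cite{FR} keeps every incorrect column below the threshold at
every iteration. This costs a factor logarithmic in the ratio of the first and
last residual energies, which is the reason for (\ref{eq:growth}). OMP needs
less. Before the last iteration, an incorrect column may exceed the threshold
as long as a correct column beats it. We prove only this weaker property, and
so the size of $\|\xbf\|$ never enters.

\section{Conclusions and Future Work}
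\label{sec:concl}

The $2k\log(n-k)$ scaling law for OMP follows from the slow movement of greedy
residuals and a union bound. Like the original result, ours is only a
sufficient condition. It does not capture the savings observed
in~\cite{FR} for signals with unequal magnitudes, and it would be interesting
to combine checkpoints with the signal-dependent bounds of~\cite{WZY}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Proof Outline}

Let $\Phi$ be the $m \times k$ matrix of the correct columns. We index its
columns, and vectors in $\R^k$, by $I$, so that $\ybf = \Phi\xbf_I + \wbf$.
For large $n$ we have $m > k$, and $\Phi$ has full column rank almost surely.

Consider a ``genie'' run of OMP that sees only $\Phi$ and makes exactly $k$
selections, starting from $I_0 = \emptyset$. For $t = 0,\ldots,k$, let
$\ubf_t$ minimize $\|\ybf - \Phi\ubf\|$ over vectors $\ubf$ supported on
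$I_t$, and put
\[
  \rbf_t = \ybf - \Phi\ubf_t, \qquad c_t = \max_{i \in I} |\abf_i'\rbf_t| .
\]
By the normal equations, $\abf_i'\rbf_t = 0$ for $i \in I_t$. For $t<k$, the
maximum is therefore attained on $I \setminus I_t$, and we add the smallest
such maximizer to $I_t$ to form $I_{t+1}$.\footnote{Under
Assumption~\ref{as:main}(d) ties have probability zero, so the tie rule is
immaterial. Indeed, if $\mathbf{P}$ projects orthogonally to a fixed set of
correct columns and $\abf_i$, $\abf_j$ are two other correct columns, then
$(\abf_i \pm \abf_j)'\mathbf{P}\ybf$ is a nondegenerate Gaussian given
$\Phi$.} Thus $I_k = I$. Write
\[
  \zbf = \ubf_k, \qquad \zmin = \min_{i \in I}|z_i| .
\]
The whole run is a function of $(\Phi,\wbf)$, and hence is independent of the
columns $\abf_j$ with $j \notin I$.

It suffices to show that, with probability tending to one, the following hold
for all $t<k$ and $j \notin I$:
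\begin{subequations} \label{eq:goal}
\begin{align}
  \sqrt{\mu}\,\|\rbf_t\| &< c_t, \label{eq:md} \\
  |\abf_j'\rbf_t| &< c_t, \label{eq:fa} \\
  |\abf_j'\rbf_k| &\leq \sqrt{\mu}\,\|\rbf_k\|. \label{eq:halt}
\end{align}
\end{subequations}
Indeed, suppose OMP has reached $\hat{I} = I_t$ with $t<k$. It continues by
(\ref{eq:md}), and it makes the genie's selection by (\ref{eq:fa}). By
induction it reaches $I_k = I$, where it halts by (\ref{eq:halt}) and
$c_k = 0$.

\subsection{Threshold and Checkpoints}

Put $N = n-\kmin$ and $\beta = (1+\epsilon)^{-1/4} < 1$. By
Assumption~\ref{as:main}(a), both $k$ and $n-k$ are at most $N$, and
$N \to \infty$. From (\ref{eq:mu}),
\begin{equation} \label{eq:mufacts}
  e^{-m\mu/2} \leq N^{-1-\epsilon}, \qquad \sqrt{k\mu} \leq \beta^2 .
\end{equation}
Let $L = \lceil \log N \rceil$, and define the set of checkpoints
\[
  S = \{\, \lfloor \ell k/L \rfloor : \ell = 1,\ldots,L \,\}.
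\]
It has at most $L$ elements and contains $k$. For every integer
$0 \leq t < k$, some $s \in S$ satisfies $t \leq s \leq t + k/L$.

\subsection{Bounds on Sequences of Residuals}

The first lemma is deterministic.

\begin{lemma} \label{lem:move}
Suppose the smallest singular value of $\Phi$ satisfies
$\smin(\Phi) \geq \beta$. Then, for $0 \leq t \leq s \leq k$,
\begin{equation} \label{eq:move}
  \beta\,\|\rbf_t - \rbf_s\| \leq \sqrt{s-t}\; c_t .
\end{equation}
Moreover, $c_t \geq \beta^2\zmin$ for all $t<k$.
\end{lemma}
\begin{IEEEproof}
The vector $\dbf = \ubf_s - \ubf_t$ is supported on $I_s$, and
$\Phi\dbf = \rbf_t - \rbf_s$. Since $\Phi'\rbf_s$ vanishes on $I_s$ and
$\Phi'\rbf_t$ vanishes on $I_t$,
\begin{align*}
  \|\Phi\dbf\|^2 &= \dbf'\Phi'(\rbf_t - \rbf_s)
    = \sum_{i \in I_s \setminus I_t} d_i\,\abf_i'\rbf_t \\
  &\leq \sqrt{s-t}\;c_t\|\dbf\|
    \leq \sqrt{s-t}\;c_t\|\Phi\dbf\|/\beta .
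\end{align*}
This gives (\ref{eq:move}). When $s=k$, the vector $\dbf$ agrees with $\zbf$
on the $k-t$ indices outside $I_t$, so
$\|\Phi\dbf\| \geq \beta\sqrt{k-t}\;\zmin$. Inserting this in
(\ref{eq:move}) gives the second claim.
\end{IEEEproof}

\subsection{The Union Bound}

We use two standard facts, each valid for all $\lambda > 0$. If $\gbf$ has
i.i.d.\ $\mathcal{N}(0,1/m)$ entries and is independent of $\vbf$, then the
scalar Gaussian tail bound gives
\begin{equation} \label{eq:tail}
  \Pr\left( |\gbf'\vbf| > \lambda\|\vbf\| \right) \leq e^{-m\lambda^2/2}.
\end{equation}
For an $m \times k$ matrix $\Phi$ with i.i.d.\ $\mathcal{N}(0,1/m)$ entries
and $k \leq m$, we have~\cite[Theorem II.13]{DS}
\begin{equation} \label{eq:svd}
  \Pr\left( \smin(\Phi) < 1 - \sqrt{k/m} - \lambda \right)
  \leq e^{-m\lambda^2/2}.
\end{equation}

\begin{lemma} \label{lem:union}
With probability tending to one, all of the following hold:
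\begin{itemize}
\item[(i)] $\smin(\Phi) \geq \beta$ and $\|\wbf\| \leq 2$;
\item[(ii)] $|z_i - x_i| \leq 1/\sqrt{k}$ for $i \in I$;
\item[(iii)] $|\abf_j'\rbf_s| \leq \sqrt{\mu}\,\|\rbf_s\|$ for $j \notin I$
and $s \in S$;
\item[(iv)] $|\abf_j'(\rbf_t - \rbf_s)| \leq
2\sqrt{\mu}\,\|\rbf_t - \rbf_s\|$ for $j \notin I$ and
$0 \leq t \leq s \leq k$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Assumption~\ref{as:main}(b) gives $m \to \infty$ and $k/m \to 0$. So (i)
follows from (\ref{eq:svd}) with $\lambda = (1-\beta)/2$ and the law of large
numbers.

Next, $z_i - x_i = \bbf_i'\wbf$, where $\bbf_i'$ is row $i$ of
$(\Phi'\Phi)^{-1}\Phi'$. The vector $\bbf_i$ is independent of $\wbf$, and
under (i) it satisfies
$\sqrt{\mu}\,\|\bbf_i\| \leq \sqrt{\mu}/\beta \leq 1/\sqrt{k}$. Thus (i) and
the inequalities $|\bbf_i'\wbf| \leq \sqrt{\mu}\,\|\bbf_i\|$ imply (ii).

These inequalities and those in (iii) number at most $(L+1)N$. By
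(\ref{eq:tail}) and (\ref{eq:mufacts}), each fails with probability at most
$N^{-1-\epsilon}$. In (iv) there are at most $N^3$ inequalities with $t<s$,
and each fails with probability at most $e^{-2m\mu} \leq N^{-4}$. The total is
at most $(L+1)N^{-\epsilon} + N^{-1}$, which tends to zero.
\end{IEEEproof}

\subsection{Missed Detection and False Alarm}

Assume (i)--(iv), with $n$ large enough that $\sqrt{k}\,\xmin > 1$. Since
$k \in S$, condition (\ref{eq:halt}) is part of (iii).

Fix $t<k$, choose $s \in S$ with $t \leq s \leq t+k/L$, and let
\[
  B = \sqrt{\mu}\left( \|\rbf_t\| + 2\|\rbf_t - \rbf_s\| \right).
\]
Clearly $\sqrt{\mu}\,\|\rbf_t\| \leq B$. Enlarging a least-squares fit cannot
increase its residual, so $\|\rbf_s\| \leq \|\rbf_t\|$. Hence (iii) and (iv)
give, for $j \notin I$,
\[
  |\abf_j'\rbf_t| \leq |\abf_j'\rbf_s| + |\abf_j'(\rbf_t - \rbf_s)| \leq B.
\]
Both (\ref{eq:md}) and (\ref{eq:fa}) will therefore follow from $B < c_t$.
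By (ii), $\sqrt{k}\,\zmin \geq \sqrt{k}\,\xmin - 1 > 0$, so $c_t > 0$ by
Lemma~\ref{lem:move}. Now
\begin{align*}
  B &\stackrel{(a)}{\leq} \sqrt{\mu}\left( \|\rbf_t - \rbf_k\|
      + 2\|\rbf_t - \rbf_s\| + 2 \right) \\
    &\stackrel{(b)}{\leq} \sqrt{k\mu}\left( \frac{1}{\beta}
      + \frac{2}{\beta\sqrt{L}}
      + \frac{2}{\beta^2\sqrt{k}\,\zmin} \right) c_t \\
    &\stackrel{(c)}{\leq} \left( \beta + \frac{2}{\sqrt{L}}
      + \frac{2}{\sqrt{k}\,\xmin - 1} \right) c_t ,
\end{align*}
where (a) uses the triangle inequality and
$\|\rbf_k\| \leq \|\ybf - \Phi\xbf_I\| = \|\wbf\| \leq 2$; (b) applies
Lemma~\ref{lem:move} to each of the three terms; and (c) uses
(\ref{eq:mufacts}) and the bound on $\zmin$. The last factor in parentheses is
deterministic and does not depend on $t$. By Assumption~\ref{as:main}(c), it
tends to $\beta < 1$. So for large $n$ we have $B < c_t$ for every $t<k$,
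which establishes (\ref{eq:goal}).

Finally, let $\wbf = 0$. Then $\|\wbf\| \leq 2$ and (ii) hold trivially, and
the rest of the argument is unchanged. Multiplying $\xbf$ by a positive
constant now has no effect on $\IOMP$, so Assumption~\ref{as:main}(c) can be
arranged by rescaling. The theorem is proved.

\end{document}
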